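\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Directional dimension by coverings]
{A covering proof of the bi-Lipschitz invariance\\
of the directional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For a set-germ $A$ at $0 \in \R^n$, let $D(A)$ consist of the limits
of $x/\|x\|$ as $x$ approaches the origin inside $A$.
Koike and Paunescu proved that $\dim (D(A) \cap D(B))$ is unchanged
by a bi-Lipschitz homeomorphism when $A$, $B$ and their images are
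subanalytic. Their proof compares volumes of neighbourhoods, and later
proofs construct a tangent map by the Arzel\`a--Ascoli theorem.

We show that neither is needed. It is enough to pull back an open
covering by one rescaled copy of the given homeomorphism.
\end{abstract}

\maketitle

\section{Introduction.}\label{introduction}

The Lipschitz geometry of singular sets grew out of the stratification
theorems of T.~Mostowski \cite{mostowski} and A.~Parusi\'nski
\cite{parusinski}. These theorems produce bi-Lipschitz equivalences.
To rule one out we need invariants, and such an invariant was found by
S.~Koike and L.~Paunescu in \cite{kp1}. It is the
{\em directional dimension} of two germs, the dimension of the set of
directions which they share (see Definition \ref{directionset}).
For instance, it distinguishes zero-sets in Oka's family, although that
family is blow-analytically trivial. In this note we give a simpler
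proof of their theorem.

\vspace{3mm}

\noindent {\bf Main Theorem} (\cite{kp1}){\bf .}
{\em Consider a bi-Lipschitz homeomorphism $h : (\R^n,0) \to (\R^n,0)$
and set-germs $A$, $B$ at $0 \in \R^n$ whose closures contain $0$.
If the four germs $A$, $B$, $h(A)$, $h(B)$ are subanalytic, then}
$$
\dim (D(A) \cap D(B)) = \dim (D(h(A)) \cap D(h(B))).
$$

\vspace{2mm}

The map $h$ itself need not be subanalytic.
The case $A = B$ reads as follows.

\begin{thm}[\cite{kp1}]\label{oneset}
If a bi-Lipschitz homeomorphism of $(\R^n,0)$ carries one subanalytic
germ onto another, then their direction sets have equal dimensions.
\end{thm}

Let us recall the known proofs. The original one uses the
{\L}ojasiewicz inequality and the volumes of sea-tangle neighbourhoods.
This method was carried over to o-minimal structures in \cite{klps},
and recently to bi-H\"older maps in \cite{hnnv}.
A much shorter proof is due to J.~E.~Sampaio \cite{sampaio}.
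Applying the Arzel\`a--Ascoli theorem to the rescalings
$h_t(v) = h(tv)/t$ and to their inverses, he obtains a bi-Lipschitz
homeomorphism between the tangent cones.
Koike and Paunescu \cite{kp2} then extended his argument to sets with
the sequence selection property, and shortened it. Their version, the
simplest we know, has four steps:

\begin{enumerate}
\item a tangent vector of a subanalytic germ is approximated by the
germ at every small scale;
\item some sequence of the maps $h_t$ converges uniformly to a
bi-Lipschitz map;
\item this limit sends tangent vectors to tangent vectors;
\item a bi-Lipschitz map preserves dimension.
\end{enumerate}

Our simplification is to delete step (2). Step (4) is proved by pulling
back open coverings, and for this purpose a map need not land in the
target set: it only has to land in the union of the covering.
The estimate behind step (3) shows that $h_t$ already does so when $t$
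is small. Thus no limit map, inverse of a limit map or Lipschitz
extension is constructed, and the only limits taken are limits of points
in $\R^n$.

The rescalings and the estimate \eqref{estimate} come from
\cite{sampaio}. Step (1) comes from \cite{kp1}, and proving one
inequality before appealing to symmetry follows \cite{kp1,kp2}.
The use of one open covering for a limit set and for the sets
approaching it is the classical upper semicontinuity of Hausdorff
content, familiar from H.~Federer's dimension reduction \cite{federer}.
What is new, as far as we know, is that this device makes the tangent
map unnecessary.

In \S 2 we recall how coverings detect dimension. In \S 3 we prove
step (1) and a Key Lemma, from which the Main Theorem follows in \S 4.
No result of \cite{kp1}, \cite{kp2} or \cite{sampaio} is assumed.

\bigskip
\section{Direction sets and coverings.}\label{coverings}
\medskip

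We represent subanalytic germs by bounded subanalytic subsets of $\R^n$.
We use only the following basic properties
(\cite{hironaka}, \cite{bierstonemilman}).

\begin{enumerate}
\item[(S1)] Semialgebraic sets are subanalytic. Subanalyticity is
preserved by finite intersections, products, closures, and linear
projections of bounded sets.
\item[(S2)] A subanalytic set is a locally finite union of connected
analytic submanifolds. In particular, a bounded subanalytic subset of
$\R$ is a finite union of points and intervals.
\end{enumerate}

\noindent The dimension of a subanalytic set is the largest dimension of
the submanifolds in (S2), and $\dim \emptyset = -1$.

\begin{defn}\label{directionset}
The {\em direction set} $D(X) \subset S^{n-1}$ of a germ $X$ at
$0 \in \R^n$ is the set of all limits of $x_j / \|x_j\|$, where
$x_j \in X \setminus \{0\}$ and $x_j \to 0$.
The {\em tangent cone} of $X$ is
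$$
LD(X) := \{0\} \cup \{ sa \ | \ a \in D(X), \ s > 0 \}.
$$
\end{defn}

Throughout, $t$ and $t_j$ denote positive numbers. For any $X$ we have
\begin{equation}\label{tangent}
x_j \in X, \quad t_j \to 0, \quad x_j / t_j \to w
\quad \Longrightarrow \quad w \in LD(X),
\end{equation}
because either $w = 0$, or $x_j \to 0$ and $x_j/\|x_j\| \to w/\|w\|$.

Let $A$ be subanalytic, and write it in polar coordinates:
$$
P(A) := \{ (u,t) \in S^{n-1} \times (0,1) \ | \ tu \in A \}.
$$
This set is subanalytic by (S1), being a projection of
$\{ (x,u,t) \in A \times S^{n-1} \times (0,1) \ | \ x = tu \}$.
Since $D(A) \times \{0\} = \overline{P(A)} \cap \{ t = 0 \}$, the set
$D(A)$ is compact and subanalytic. Hence $LD(A)$ is closed, and the
dimensions in the Main Theorem are defined.

\begin{defn}\label{null}
Let $k \ge 1$ be an integer. A set $E \subset \R^n$ is {\em $k$-null}
if, for every $\epsilon > 0$, it has a countable covering $\{U_i\}$
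with $\sum_i (\diam U_i)^k < \epsilon$.
\end{defn}

Enlarging each $U_i$ slightly, we may take the $U_i$ open.
Using $\epsilon / 2^j$ for the $j$-th set, we see that a countable union
of $k$-null sets is $k$-null. The next lemma is classical.

\begin{lem}\label{dimension}
Let $E \subset \R^n$ be a countable union of $C^1$ submanifolds, the
largest of whose dimensions is $m$. Then $E$ is $k$-null if and only if
$m < k$.
\end{lem}

\begin{proof}
If $m < k$, then countably many Lipschitz images of $[0,1]^m$ cover $E$.
Each is $k$-null, since cutting the cube into $N^m$ equal cubes gives a
covering with sum $O(N^{m-k})$.
If $m \ge k$, then some coordinate projection of $E$ to $\R^k$ contains
a $k$-dimensional cube $Q$. A set of diameter $r$ projects into a cube
of side $r$, so every covering of $E$ has sum at least the volume
of $Q$.
\end{proof}

\bigskip
\section{Sequence selection and rescaling.}\label{rescaling}
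\medskip

We first prove the sequence selection property of subanalytic germs,
in the form given in \cite[\S 2]{kp2}.

\begin{lem}\label{selection}
Let $A$ be subanalytic with $0 \in \overline{A}$, and let $v \in LD(A)$.
For every sequence $t_j \to 0$ there are points $x_j \in A$ with
$x_j / t_j \to v$.
\end{lem}

\begin{proof}
We must show that $\dist (tv,A) = o(t)$. This is clear for $v = 0$, so
after scaling we may assume $v \in D(A)$. Given $\epsilon > 0$, put
$$
I := \{ t \ | \ (u,t) \in P(A) \ \text{for some} \ u \ \text{with} \
\|u - v\| < \epsilon \} \subset (0,1).
$$
This set is subanalytic by (S1), and $0 \in \overline{I}$ because
$v \in D(A)$. By (S2) it contains an interval $(0,\delta)$.
For $t \in I$ we have $\dist (tv,A) < \epsilon t$.
\end{proof}

Now let $A$, $B$ and $h$ be as in the Main Theorem. Choose $M \ge 1$ and
a ball about $0$ on which
$$
M^{-1} \|x - y\| \le \|h(x) - h(y)\| \le M \|x - y\|,
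$$
and take the representatives of $A$ and $B$ inside this ball.
For small $t$, the map $h_t(v) := h(tv)/t$ is defined on the unit ball,
fixes $0$, and satisfies the same two inequalities. We set
\begin{align*}
K &:= LD(A) \cap LD(B) \cap \{ \|v\| < 1 \}, \\
C &:= LD(h(A)) \cap LD(h(B)).
\end{align*}

\begin{lem}[Key Lemma]\label{key}
If $U$ is an open set containing $C$, then $h_t(K) \subset U$ for all
sufficiently small $t$.
\end{lem}

\begin{proof}
Otherwise there are $t_j \to 0$ and $v_j \in K$ with
$w_j := h_{t_j}(v_j) \notin U$. As $\|v_j\| < 1$ and $\|w_j\| < M$, we
may assume that $v_j \to v \in LD(A) \cap LD(B)$ and
$w_j \to w \notin U$.
Lemma \ref{selection} gives $x_j \in A$ with $x_j / t_j \to v$. Then
\begin{equation}\label{estimate}
\Bigl\| \frac{h(x_j)}{t_j} - w_j \Bigr\|
= \frac{\| h(x_j) - h(t_j v_j) \|}{t_j}
\le M \Bigl\| \frac{x_j}{t_j} - v_j \Bigr\| \longrightarrow 0.
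\end{equation}
Thus $h(x_j)/t_j \to w$, and $w \in LD(h(A))$ by \eqref{tangent}.
The same argument gives $w \in LD(h(B))$.
Hence $w \in C \subset U$, a contradiction.
\end{proof}

\bigskip
\section{Proof of main results.}\label{proof}
\medskip

\begin{proof}[Proof of the Main Theorem]
Put
$$
k := 1 + \dim (D(A) \cap D(B)), \qquad
m := 1 + \dim (D(h(A)) \cap D(h(B))).
$$
By (S2) and polar coordinates, $K$ and $C$ are countable unions of
submanifolds, of largest dimensions $k$ and $m$ respectively.
(An empty common direction set gives the cone $\{0\}$, of dimension $0$.)

Suppose that $m < k$. Then $C$ is $k$-null by Lemma \ref{dimension}.
Given $\epsilon > 0$, cover $C$ by open sets $U_i$ with
$\sum_i (\diam U_i)^k < \epsilon$. By the Key Lemma, we can fix one $t$
with $h_t(K) \subset \bigcup_i U_i$.
The sets $V_i := K \cap h_t^{-1}(U_i)$ cover $K$, and
$$
\sum_i (\diam V_i)^k \le M^k \sum_i (\diam U_i)^k < M^k \epsilon .
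$$
Since $M$ does not depend on $\epsilon$, the set $K$ is $k$-null.
This contradicts Lemma \ref{dimension}, so $k \le m$.
The same argument applied to $h^{-1}$ and the subanalytic germs $h(A)$,
$h(B)$ gives $m \le k$.
\end{proof}

Theorem \ref{oneset} follows on taking $B = A$.

The quick spiral of \cite[\S 3]{kp1} shows why the last step of the
proof needs a hypothesis on the images.

\begin{example}\label{spiral}
On $\R^2 = \C$ let $h(z) = z e^{i \log |z|}$ and $h(0) = 0$.
This map and its inverse $z e^{-i \log |z|}$ have bounded derivatives
away from $0$, so $h$ is bi-Lipschitz.
If $A = B$ is the positive real axis, then $D(A)$ is a point and
$D(h(A)) = S^1$. Thus $k = 1$ and $m = 2$. The inequality $k \le m$
holds, but it cannot be reversed, because the spiral $h(A)$ does not
satisfy the conclusion of Lemma \ref{selection}.
\end{example}

\begin{rem}
The proof applies without change to any finite number of germs.
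It also applies to germs definable in an o-minimal structure on the real
field, where (S1) and (S2) hold with $C^1$ submanifolds; this recovers
the real case of \cite{klps}. It does not give Sampaio's stronger
conclusion that the tangent cones are bi-Lipschitz homeomorphic, which
is what the limit map provides.
\end{rem}

\end{document}
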